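\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\pr}{pr}
\newcommand{\HH}{{\rm H}_{h}}
\newcommand{\Hb}{\widehat{\rm H}_{b}}
\newcommand{\Zb}{\widehat{\rm Z}_{b}}
\def\ot{\otimes}
\def\De{\Delta}
\def\ep{\varepsilon}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\title[Bialgebra two-cocycles]
{Bialgebra two-cocycles, relations, and the connecting homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mastnak and Witherspoon on
surjectivity of the connecting homomorphism from Hochschild cohomology to
bialgebra cohomology. The proof works over any field and any group, with
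no assumption of finite dimension or diagonal action. We show that one
hypothesis of the original theorem must be read as it is used in the
original proof: the printed version is false in odd characteristic,
although it is true in characteristic zero. As an application we recover
the bialgebra two-cocycles of the graded Hopf algebras of Andruskiewitsch
and Schneider.
\end{abstract}

\maketitle

\section{Introduction}

Mastnak and Witherspoon \cite{MW} computed infinitesimal deformations of
Radford biproducts $B=R\# k\Gamma$ by means of the connecting homomorphism
$\delta\colon\HH^2(B,k)\to\Hb^2(B)$ of Gerstenhaber and Schack \cite{GS}.
Their main theorem \cite[Thm.\ 4.2.3]{MW} states that $\delta$ is
surjective in a given negative degree if the relations of $R$ cannot be
matched with skew primitive elements. Its proof normalizes a cocycle by
averaging with integrals, on both sides and then on the dual Hopf algebra.
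It then compares the two components of the cocycle degree by degree, and
corrects them by a new coboundary in each degree. Angiono, Kochetov, and
Mastnak \cite{AKM} later proved a related rigidity criterion for the
braided Hopf algebra $R$. We know of no other proof of surjectivity.

We prove surjectivity in Theorem \ref{main} by pulling the cocycle back to
the bialgebra freely generated by $k\Gamma$ and $R_1$. There it is the
coboundary of a single map $d$, and everything follows from one
observation: if $d$ kills the relations of degree less than $j$, then it
sends those of degree $j$ to skew primitive elements. The values in
$k\Gamma$ provide the required Hochschild cocycle, and the hypothesis
forces all later values to vanish. No averaging or dualizing is needed,
and the cocycle is corrected only once. The proof occupies Sections
\ref{triv} and \ref{surj}, and the only outside result it uses is
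Radford's decomposition $B=R\# k\Gamma$.

One point in the statement needs care. The hypothesis printed in
\cite[Thm.\ 4.2.3]{MW} concerns only $\Gamma$-invariant relations, but the
proof there applies it to relations of every character. Theorem \ref{main}
contains the theorem with the hypothesis as it is applied. With the
printed hypothesis the statement is false over general fields (Proposition
\ref{counter}). In characteristic zero the printed statement also follows
from Theorem \ref{main}, but for this deduction (Remark \ref{char0}) we
quote two results that depend on the classification of Nichols algebras of
diagonal type. They are used nowhere else. In particular, in Section
\ref{appl} we check our hypothesis by hand for the Hopf algebras
$u(\mathcal D,0,0)$, and obtain the basis of two-cocycles of
\cite[Thm.\ 6.2.7]{MW} under its original assumptions.

Lifting the generators and then examining the relations in order of degree
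is the idea of the lifting method of Andruskiewitsch and Schneider
\cite{AS1,AS2}, developed further in \cite{AAGMV,AG}. Our argument is an
infinitesimal version of it. Arce and Vay \cite{AV} study liftings in which
the commutation relations with $\Gamma$ are also deformed, as they may be
here. Hochschild cocycles are built from functionals on relations in
\cite[\S6.1]{MW} and \cite{Gr}. The use of skew primitive values is already
central in \cite{MW}, and we follow \cite{AKM} in phrasing the hypothesis
as the vanishing of a space of Yetter-Drinfeld morphisms.

\section{Definitions and Preliminaries}

The ground field $k$ and the group $\Gamma$ are arbitrary unless stated
otherwise. We write $\De u=u_1\ot u_2$. Throughout,
$B=\bigoplus_{j\ge0}B_j$ is a graded Hopf algebra that is generated as an
algebra by $B_0=k\Gamma$ and $B_1$, and $n$ is a positive integer. We study
cohomology in degree $l=-n$. For $h\in\Gamma$, let $p_h\colon k\Gamma\to k$
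be the coefficient of $h$.

\subsection{Bialgebra cohomology in degree two}
The space $\Zb^2(B)_{-n}$ consists of the pairs of linear maps
$f\colon B\ot B\to B$ and $g\colon B\to B\ot B$ of degree $-n$ that are
normalized (they vanish when an input is $1$ or when $\ep$ is applied to an
output) and satisfy
\begin{gather}
af(b,c)+f(a,bc)=f(ab,c)+f(a,b)c,\label{assoc}\\
c_1\ot g(c_2)+(1\ot\De)g(c)=(\De\ot1)g(c)+g(c_1)\ot c_2,\label{coassoc}\\
\begin{split}
\De f(a,b)+g(ab)={}&f(a_1,b_1)\ot a_2b_2+a_1b_1\ot f(a_2,b_2)\\
&+(\De a)g(b)+g(a)(\De b).
\end{split}\label{compat}
\end{gather}
Such a pair is a {\em coboundary} if, for some normalized $s\colon B\to B$
of degree $-n$,
\begin{equation}\label{cob}
\begin{aligned}
f(a,b)&=as(b)-s(ab)+s(a)b,\\
g(c)&=\De s(c)-c_1\ot s(c_2)-s(c_1)\ot c_2.
\end{aligned}
\end{equation}
The quotient by the coboundaries is $\Hb^2(B)_{-n}$. The connecting
homomorphism $\delta\colon\HH^2(B,k)_{-n}\to\Hb^2(B)_{-n}$ takes the class
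of a normalized Hochschild cocycle $\varphi\colon B\ot B\to k$ to that of
$(F,0)$, where
\begin{equation}\label{conn}
F(a,b)=\varphi(a_1,b_1)a_2b_2-a_1b_1\varphi(a_2,b_2).
\end{equation}

\subsection{Generators and relations}
Let $C$ be a graded bialgebra with $C_0=k\Gamma$, and let
$\pr\colon C\to C_0$ be the projection. We say that $u\in C$ has {\em type}
$(h,h')\in\Gamma\times\Gamma$ if $(\pr\ot1)\De u=h\ot u$ and
$(1\ot\pr)\De u=u\ot h'$. Each $C_j$ is a $k\Gamma$-bicomodule, so it is
the direct sum of its subspaces of given type. Types multiply under
products. If $u\in C_j$ has type $(h,h')$ and $j\geq1$, then
\begin{equation}\label{type}
\De u\in u\ot h'+h\ot u+\sum_{0<i<j}C_i\ot C_{j-i}.
\end{equation}

Let $R\subseteq B$ be the span of the elements of type $(h,1)$,
$h\in\Gamma$, and call $h$ the {\em $\Gamma$-degree} of such an element.
The group acts on $R$ by ${}^\gamma r=\gamma r\gamma^{-1}$, and
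multiplication gives an isomorphism $R\# k\Gamma\simeq B$ \cite{Ra}. Hence
$R$ is generated by $V=R_1$, say $R=T(V)/J$. The space of minimal relations
is
$$M=J/(VJ+JV).$$
It agrees with the space $\ker(R^+\ot_{R^+}R^+\to R^+)$ called $M$ in
\cite{MW}, because $R^+\ot_{R^+}R^+\simeq T(V)_{\ge2}/(VJ+JV)$.

An element $y$ is {\em $(1,h)$-primitive} if $\De y=y\ot1+h\ot y$. For
$i\ge1$, let $P_i\subseteq R_i$ be the span of the $(1,h)$-primitive
elements of $B_i$, for all $h\in\Gamma$. We write $\Hom_\Gamma^\Gamma$ for
the linear maps that preserve $\Gamma$-degree and commute with the action
of $\Gamma$.

Finally, let $E=k\Gamma*T(V)$ be the free product of algebras. It is a
graded bialgebra in which the elements of $\Gamma$ are grouplike, and each
$v\in V$ of $\Gamma$-degree $h$ is $(1,h)$-primitive of degree one. The
natural map $\pi\colon E\to B$ is a surjection of bialgebras preserving
degrees and types, so $I=\ker\pi$ is graded by degree and type. Let $K$ be
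the ideal of $E$ generated by the elements
$\gamma v\gamma^{-1}-{}^\gamma v\in I_1$. Since $E/K=T(V)\# k\Gamma$, we
have
\begin{equation}\label{ideal}
I=K+J\,k\Gamma .
\end{equation}

\section{Surjectivity of the connecting homomorphism}

\subsection{Trivializations}\label{triv}
A {\em trivialization} of $(f,g)\in\Zb^2(B)_{-n}$ is a linear map
$d\colon E\to B$ of degree $-n$ such that, for all $u,v\in E$,
\begin{align}
d(uv)&=\pi(u)d(v)+d(u)\pi(v)+f(\pi u,\pi v),\label{d1}\\
\De d(u)&=(d\ot\pi+\pi\ot d)\De u-g(\pi u).\label{d2}
\end{align}
These conditions are linear in $(f,g,d)$. Note that $d(E_i)=0$ for $i<n$,
and that
\begin{equation}\label{bimod}
d(uv)=d(u)\pi(v),\qquad d(vu)=\pi(v)d(u)\qquad(u\in I,\ v\in E).
\end{equation}

\begin{lemma}\label{exists}
Every $(f,g)\in\Zb^2(B)_{-n}$ has a trivialization.
\end{lemma}

\begin{proof}
For $v\in V$ we have $g(v)\in k\Gamma\ot k\Gamma$. Put
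$c(v)=(1\ot p_1)g(v)$, which is zero unless $n=1$. If $v$ has
$\Gamma$-degree $h$, then since $g(B_0)=0$, equation (\ref{coassoc}) reads
$h\ot g(v)+(1\ot\De)g(v)=(\De\ot1)g(v)+g(v)\ot1$. Applying $1\ot1\ot p_1$
gives
\begin{equation}\label{cv}
\De c(v)=c(v)\ot1+h\ot c(v)-g(v).
\end{equation}

By (\ref{assoc}), $A=B[t]/(t^2)$ is an algebra under the product
$ab+tf(a,b)$, and it contains $k\Gamma$ as a subalgebra because
$f(B_0,B_0)=0$. Let $\sigma\colon E\to A$ be the algebra map that fixes
$\Gamma$ and sends $v\in V$ to $v+tc(v)$. Write $\sigma=\pi+td$.
Multiplicativity of $\sigma$ is (\ref{d1}), which also shows, by induction
on the length of a word, that $d$ has degree $-n$. Equation (\ref{d2}) says
that $(\De+tg)\sigma=(\sigma\ot\sigma)\De$. By (\ref{compat}), both sides
are algebra maps $E\to A\ot_{k[t]/(t^2)}A$. They agree on $\Gamma$, and
they agree on $V$ by (\ref{cv}).
\end{proof}

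\begin{lemma}\label{skew}
Let $d$ be a trivialization, let $j\ge1$, and suppose $d(I_i)=0$ for all
$i<j$. If $u\in I_j$ has type $(h,h')$, then
$\De d(u)=d(u)\ot h'+h\ot d(u)$.
\end{lemma}

\begin{proof}
Since $(\pi\ot\pi)\De u=0$, the component of $\De u$ in $E_i\ot E_{j-i}$
lies in $I_i\ot E_{j-i}+E_i\ot I_{j-i}$. For $0<i<j$, both $d\ot\pi$ and
$\pi\ot d$ kill this space. Now substitute (\ref{type}) in (\ref{d2}), and
use $\pi(u)=0$ and $d(\Gamma)=0$.
\end{proof}

\subsection{The main theorem}\label{surj}
Our hypothesis will be
\begin{equation}\label{hyp}
\Hom_\Gamma^\Gamma(M_j,P_{j-n})=0\quad\mbox{for all } j>n.
\end{equation}

\begin{lemma}\label{descend}
Assume {\rm(\ref{hyp})}. If $(f,g)\in\Zb^2(B)_{-n}$ has a trivialization
$d$ with $d(I_n)=0$, then $(f,g)$ is a coboundary.
\end{lemma}

\begin{proof}
We show by induction that $d(I_j)=0$. This holds for $j\le n$, and in
particular for $j=1$, so $d(K)=0$ by (\ref{bimod}). Let $j>n$. By induction
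and (\ref{bimod}), $d$ kills $(VJ+JV)_j$. If $u\in J_j$ has $\Gamma$-degree
$h$, then $d(u)$ is $(1,h)$-primitive by Lemma \ref{skew}. Moreover
$d({}^\gamma u)=\gamma d(u)\gamma^{-1}$, since
${}^\gamma u-\gamma u\gamma^{-1}\in K$. Thus $d$ induces an element of
$\Hom_\Gamma^\Gamma(M_j,P_{j-n})=0$. So $d(J_j)=0$, and $d(I_j)=0$ by
(\ref{ideal}) and (\ref{bimod}).

We may therefore write $d=-s\pi$, and (\ref{d1}), (\ref{d2}) become
(\ref{cob}). The map $s$ is normalized: $d(1)=0$, and applying $\ep\ot\ep$
to (\ref{d2}) gives $\ep d=2\ep d$.
\end{proof}

\begin{thm}\label{main}
Let $B$ be a graded Hopf algebra generated as an algebra by $B_0=k\Gamma$
and $B_1$, and let $n\ge1$. If {\rm(\ref{hyp})} holds, then
$\delta\colon\HH^2(B,k)_{-n}\to\Hb^2(B)_{-n}$ is surjective.
\end{thm}

\begin{proof}
Let $d$ be a trivialization of $(f,g)\in\Zb^2(B)_{-n}$. Define a linear map
$\lambda\colon E\to k$, zero outside degree $n$, by
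$\lambda(u)=p_{h'}(d(u))$ for $u\in E_n$ of type $(h,h')$. Lemma \ref{skew}
applies with $j=n$, and applying $1\ot p_{h'}$ to its conclusion gives
\begin{equation}\label{value}
d(u)=\lambda(u)(h'-h)\qquad\mbox{for $u\in I_n$ of type $(h,h')$}.
\end{equation}

By (\ref{bimod}) we have $\lambda(uv)=\lambda(u)\ep(v)=\lambda(vu)$ for
$u\in I$ and $v\in E$. Indeed, we may take $u$ and $v$ homogeneous in
degree and type. Multiplication by $v\in\Gamma$ translates $d(u)$ and the
type of $u$ alike. If $v$ has positive degree and $uv$ has degree $n$, then
$d(u)=0$ and all three expressions vanish. Hence
$$\varphi(\pi u,\pi v)=\lambda(uv)-\ep(u)\lambda(v)-\lambda(u)\ep(v)$$
is a well defined normalized map $B\ot B\to k$ of degree $-n$. It is a
Hochschild cocycle, since its pullback to $E$ is a coboundary.

Let $F$ be given by (\ref{conn}), and put
$$e(u)=\lambda(u_1)\pi(u_2)-\pi(u_1)\lambda(u_2).$$
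Then $e$ is a trivialization of $(F,0)$. To obtain (\ref{d1}), expand
$\lambda(u_1v_1)$ and $\lambda(u_2v_2)$ in $e(uv)$ using the definition of
$\varphi$. To obtain (\ref{d2}), note that the two terms
$\pm\lambda(u_2)\pi(u_1)\ot\pi(u_3)$ of $(e\ot\pi+\pi\ot e)\De u$ cancel,
leaving $\De e(u)$. By (\ref{type}), $e(u)=\lambda(u)(h'-h)$ for $u\in E_n$
of type $(h,h')$. So by (\ref{value}), $d-e$ is a trivialization of
$(f-F,g)$ that vanishes on $I_n$. By Lemma \ref{descend}, the class of
$(f,g)$ is $\delta[\varphi]$.
\end{proof}

\subsection{The diagonal case}
Suppose, as in \cite[Thm.\ 4.2.3]{MW}, that $B$ is finite dimensional and
that $\Gamma$ acts diagonally on $R$. Then $M$ is the direct sum of its
subspaces $M_{h,\chi,j}$ of $\Gamma$-degree $h$, character $\chi$, and
degree $j$. Consider the condition
\begin{equation}\label{MWhyp}
\begin{array}{l}
\mbox{\em if $M_{h,\chi,j}\neq0$ and $j>n$, then}\\
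\mbox{\em every $(1,h)$-primitive element of $B_{j-n}$ is zero.}
\end{array}
\end{equation}
The proof of \cite[Lemma 4.2.2]{MW}, on which that theorem rests, uses
(\ref{MWhyp}) for every $\chi$. This implies (\ref{hyp}), just by comparing
$\Gamma$-degrees, so the theorem in this form is a special case of Theorem
\ref{main}. The printed statement imposes (\ref{MWhyp}) only for
$\chi=\ep$. That is not enough, even when $|\Gamma|$ is invertible in $k$.

\begin{prop}\label{counter}
Let $k$ have odd characteristic $p$ and contain $\zeta$ with $\zeta^2=-1$.
There is a Hopf algebra $B$ as above, with $\Gamma$ cyclic of order $4$,
such that all $M_{h,\ep,j}$ are zero but $\delta$ is not surjective in
degree $-1$.
\end{prop}

\begin{proof}
Let $\Gamma=\langle\gamma\rangle$ act on the commutative algebra
$k[t,x,z]/(t^2,\,z^p,\,x^2-tz)$ by $t\mapsto t$, $x\mapsto\zeta x$,
$z\mapsto-z$. The smash product $A$ is free over $k[t]/(t^2)$ with basis
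$z^ax^b\gamma^c$ ($0\le a<p$, $0\le b<2$, $0\le c<4$). Put
$$\De\gamma=\gamma\ot\gamma,\qquad \De x=x\ot1+\gamma^2\ot x,\qquad
\De z=z\ot1+1\ot z.$$
Since $\gamma^2$ anticommutes with $x$ and commutes with $z$, these
formulas respect the relations and make $A$ a bialgebra over $k[t]/(t^2)$.
The coproduct of a basis element does not involve $t$. So, giving $x$ and
$z$ degree one, $A$ defines a cocycle $(f,0)$ of degree $-1$ on $B=A/tA$,
with $f(x,x)=z$.

The ideal $J$ is generated by $x^2$, $xz-zx$, and $z^p$. On these, $\gamma$
acts by $-1$, $-\zeta$, and $-1$, so $M$ has no nonzero invariants. If the
class of $(f,0)$ were in the image of $\delta$, we would have
$z=F(x,x)+xs(x)+s(x)x$, with $F$ as in (\ref{conn}) and $s(x)\in k\Gamma$.
The right side lies in the Hopf subalgebra generated by $\gamma$ and $x$,
and $z$ does not.
\end{proof}

\begin{remark}\label{char0}{\em
In characteristic zero the printed statement is true, because (\ref{hyp})
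then holds for every finite dimensional $B$ with diagonal action. To see
this we may take $k$ algebraically closed. We may also replace $\Gamma$ by
the subgroup generated by the $\Gamma$-degrees occurring in $V$, which are
central. Over a finite abelian group, a finite dimensional connected graded
Yetter-Drinfeld Hopf algebra generated in degree one is a Nichols algebra
\cite[Thm.\ 4.13]{An}. Thus $P_1=V$ and $P_i=0$ for $i>1$. For such a
Nichols algebra, $\Hom_\Gamma^\Gamma(M,V)=0$ \cite[Thm.\ 6.3]{AKM}.
}\end{remark}

\section{Application to pointed Hopf algebras of Cartan type}\label{appl}

\subsection{Detecting coboundaries}
The following consequence of Lemma \ref{descend} will let us pass from a
spanning set of $\Hb^2(B)_{-n}$ to a basis.

\begin{lemma}\label{detect}
Assume {\rm(\ref{hyp})} and $n\ge2$. Then $(f,g)\in\Zb^2(B)_{-n}$ is a
coboundary if and only if $f$ vanishes on the kernel of the multiplication
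$(R^+\ot R^+)_n\to R_n$.
\end{lemma}

\begin{proof}
On $(R^+\ot R^+)_n$, formula (\ref{cob}) reduces to $f(a,b)=-s(ab)$, which
vanishes on this kernel. Conversely, suppose $f$ vanishes on it, and let
$d$ be a trivialization. Since $n\ge2$, we have $d(K)=0$. Write $u\in J_n$
as $\sum v^iw^i$ with $v^i\in V$ and $w^i\in T(V)_{n-1}$. By (\ref{d1}),
$d(u)=\sum f(v^i,\pi w^i)=0$. Hence $d(I_n)=0$, and Lemma \ref{descend}
applies.
\end{proof}

\subsection{Two-cocycles of $u(\mathcal D,0,0)$}
Let $k$ be algebraically closed of characteristic zero, and let $\Gamma$ be
finite abelian of order prime to $6$. A datum $\mathcal D$ consists of a
Cartan matrix $(a_{ij})$ of finite type, elements $g_i\in\Gamma$, and
characters $\chi_i$ such that
$$q_i:=\chi_i(g_i)\neq1,\qquad \chi_j(g_i)\chi_i(g_j)=q_i^{a_{ij}}.$$
The order $N_i$ of $q_i$ is at least $5$, and is constant on each component
of the Dynkin diagram. For a positive root $\alpha=\sum n_i\alpha_i$, let
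$N_\alpha$ be this order on the component of $\alpha$, and put
$g_\alpha=\prod g_i^{n_i}$, $\chi_\alpha=\prod\chi_i^{n_i}$, and
$\Ht(\alpha)=\sum n_i$.

Let $V$ have a basis of elements $x_i$ of $\Gamma$-degree $g_i$ and
character $\chi_i$. The Hopf algebra $B=u(\mathcal D,0,0)$ is
$R\# k\Gamma$, where $J$ is generated by the Serre elements
$(\ad_cx_i)^{1-a_{ij}}(x_j)$, $i\ne j$, and the powers
$x_\alpha^{N_\alpha}$ of the root vectors. By \cite[Thm.\ 5.1]{AS2}, $R$ is
the Nichols algebra of $V$, so $P_1=V$ and $P_i=0$ for $i>1$. The next
proof is a computation of the kind found in \cite{AS2,AKM}.

\begin{thm}\label{cartan}
For $B=u(\mathcal D,0,0)$, condition {\rm(\ref{hyp})} holds for all
$n\ge1$. Thus $\delta$ is surjective in every negative degree.
\end{thm}

\begin{proof}
It suffices to show that none of the listed generators of $J$ has the
$\Gamma$-degree and character of some $x_r$. The scalar
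$\chi_\alpha(g_\alpha)$ is a product of powers of the $q_i$ in the
component of $\alpha$. So
$\chi_\alpha^{N_\alpha}(g_\alpha^{N_\alpha})=1\neq q_r$, which rules out
$x_\alpha^{N_\alpha}$.

Suppose $g_r=g_i^mg_j$ and $\chi_r=\chi_i^m\chi_j$, where $i\neq j$ and
$m=1-a_{ij}\le4$. Evaluating $\chi_r(g_s)\chi_s(g_r)$ gives
\begin{equation}\label{cong}
a_{sr}\equiv ma_{si}+a_{sj}\pmod{N_s}\qquad\mbox{for all }s.
\end{equation}
For $s=i$ this says that $N_i$ divides $2-a_{ij}-a_{ir}$. If $r=i$, it
follows that $a_{ij}=0$, so $g_j=1$. If $r=j$, then $g_i^m=1$, so $g_i=1$.
Both are impossible. Hence $i,j,r$ are distinct and
$|a_{ij}|+|a_{ir}|\ge3$. In a Dynkin diagram of finite type this forces
$|a_{ij}|+|a_{ir}|=3$, $a_{jr}=a_{rj}=0$, and $a_{ji},a_{ri}\in\{0,-1\}$.
For $s=j$, (\ref{cong}) now says that $N_j$ divides $2+ma_{ji}$, which lies
between $-2$ and $2$. So $m=2$, whence $a_{ir}=-2$ and $a_{ri}=-1$. For
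$s=r$ we then obtain $2\equiv-2\pmod{N_r}$, a contradiction.
\end{proof}

To state the last result we recall the Hochschild cocycles defined in
\cite[\S6.1]{MW}. Lift the PBW monomials of $R$ to the same monomials in
the quotient of $T(V)$ by the Serre elements. For two such monomials $a,b$
of positive degree, $f_\alpha(a,b)$ is the coefficient of
$x_\alpha^{N_\alpha}$ in the PBW expansion of the product of their lifts.
For $i<j$ in different components, $f_{ji}$ is $1$ on $x_j\ot x_i$ and $0$
on all other pairs of PBW monomials. Let $S$ consist of the indices
$\alpha$ with $\chi_\alpha^{N_\alpha}=\ep$ and the indices $ji$ with
$\chi_i\chi_j=\ep$. For $\rho\in S$, the cocycle $f_\rho$ is extended to
$B$ by $f_\rho(a\gamma,b\gamma')=f_\rho(a,{}^\gamma b)$, and $F_\rho$
denotes its image under (\ref{conn}). Put $h_\alpha=g_\alpha^{N_\alpha}$
and $h_{ji}=g_ig_j$.

\begin{thm}[{\cite[Thm.\ 6.2.7]{MW}}]
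Let $B=u(\mathcal D,0,0)$, and suppose that the classes of the $f_\rho$,
$\rho\in S$, span $\HH^2(B,k)$. Then the classes of the $(F_\rho,0)$ with
$\rho\in S$ and $h_\rho\neq1$ form a basis of
$\bigoplus_{l<0}\Hb^2(B)_l$.
\end{thm}

\begin{proof}
By Theorem \ref{cartan}, the classes of all the $(F_\rho,0)$ span. The
cocycle $f_\rho$ has degree $-n$, where $n$ is $N_\alpha\Ht(\alpha)$ or
$2$, and on $R\ot R$ it is supported in $\Gamma$-degree $h_\rho$. So
(\ref{conn}) and (\ref{type}) give $F_\rho=(1-h_\rho)f_\rho$ on
$(R^+\ot R^+)_n$. By Lemma \ref{detect}, we may discard the $\rho$ with
$h_\rho=1$. The elements
$$u_\alpha=x_\alpha\ot x_\alpha^{N_\alpha-1},\qquad
u_{ji}=x_j\ot x_i-\chi_i(g_j)x_i\ot x_j$$
lie in the kernel of multiplication. If $f_\rho$ and $f_{\rho'}$ have the
same degree, then $F_\rho(u_{\rho'})$ equals $1-h_\rho$ for $\rho'=\rho$
and is $0$ otherwise. Linear independence in each degree now follows from
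Lemma \ref{detect}.
\end{proof}

\end{document}
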